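\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Proof{\noindent{\bf Proof.}~}
\def\qed{\hfill$\Box$\medskip}
\def\lt{\langle}
\def\rt{\rangle}
\def\hole{\mathord{?}}
\def\eom{\mathord{\dashv}}
\def\sep{\mid}
\def\val{\mathit{val}}
\def\xout{x_{\mathit{out}}}
\newcommand{\brac}[1]{\llbracket #1\rrbracket}
\def\mypar#1{\vspace*{.1in}\noindent{\bf #1:}}

\begin{document}

\title{A Direct Proof that Streaming Tree Transducers Capture MSO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streaming tree transducers transform nested words in one deterministic pass,
using a visibly pushdown stack and variables whose values have at most one hole.
Alur and D'Antoni proved that they compute exactly the transductions definable in
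monadic second-order logic (MSO). Their proof goes through macro tree transducers
and several closure properties of the model. We give a short direct proof of the
full theorem. The part of the output that originates in a well-matched factor of
the input splits canonically into boundedly many pieces, each with at most one
hole. These pieces are the values of the variables, and one subset construction
makes their updates deterministic. The only result we import is the equivalence of
MSO and automata for languages of nested words.
\end{abstract}

\section{Introduction}

Transductions definable in monadic second-order logic (MSO)~\cite{Cou94} are the
standard yardstick for finite-state transformations of trees. A logical
specification does not say how to compute the output, and so one looks for machines
of the same power. For ranked trees, restricted attribute grammars~\cite{BE00} and
macro tree transducers~\cite{EM99} are such machines. For unranked trees and hedges,
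written as nested words, Alur and D'Antoni~\cite{AD11,AD17} introduced
{\em streaming tree transducers\/} (STTs), which read their input once, from left to
right. Their main theorem is that a nested-word transduction is STT-definable
exactly when it is MSO-definable.

The hard direction is from logic to machines. The proof in~\cite{AD11} encodes
nested words as binary trees and invokes the characterization of MSO by macro tree
transducers~\cite{EM99}. To simulate these, it shows that STTs can be made bottom-up,
that variables with several holes and regular look-ahead can be eliminated, that
look-ahead can replace copying, and that STTs are closed under composition.

In this paper, we prove the theorem without these intermediate results. The
translation from MSO has three steps:
(1)~{\em Few intervals:} the output positions that originate in a well-matched
factor of the input form boundedly many intervals;
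(2)~{\em Maximal pieces:} such a set of positions splits into boundedly many
maximal pieces with at most one hole, and when the factor grows, pieces merge and
never split, so one copyless assignment builds the new pieces from the old; and
(3)~{\em Removing annotations:} the assignment needed at each position is
MSO-definable, and a subset construction lets an STT execute the right assignments
without knowing them in advance.
For the converse, we erase all but two letters of the output. What remains of the
STT is a finite automaton, and it tells which of the two letters comes first.

Several ingredients have precedents. Storing output according to its origin is
known for string inputs~\cite{ADT13,Boj14}, and our pieces are an ordered version of
the forest factors and context factors of Boja\'nczyk and Pilipczuk~\cite{BP22}.
Section~5 gives detailed comparisons. We prove everything that we use, except for
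Theorem~\ref{thm:am}, which concerns languages only.

\section{Transducer Model}

The model is that of~\cite{AD11}. All alphabets are finite.

\subsection{Preliminaries}

\mypar{Nested Words}
Each $a\in\Sigma$ gives an {\em internal\/} symbol $a$, a {\em call\/} $\lt a$, and a
{\em return\/} $a\rt$. A {\em nested word\/} is a string of such symbols in which
calls and returns are balanced like parentheses. A call position and its matching
return position form an {\em arc\/}; their labels may differ. Arcs do not cross.
We write $W_0(\Sigma)$ for the set of nested words, and $W_1(\Sigma)$ for the set of
nested words that contain, in addition, exactly one internal symbol $\hole$, the
{\em hole}. A {\em transduction\/} is a partial function from $W_0(\Sigma)$ to
$W_0(\Gamma)$.

A set of positions is {\em closed\/} if it contains both ends or neither end of each
arc. A closed interval spells a nested word, and deleting a closed set leaves a
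nested word in which the remaining arcs are unchanged. After a prefix of the input
has been read, the {\em current factor\/} is the longest suffix of that prefix that
is a nested word. It is empty at the start and after a call. An internal symbol $a$
changes it from $u$ to $ua$. A return $b\rt$ changes it from $v$ to
$u\lt a\,v\,b\rt$, where $u$ was the current factor just before the matching call
$\lt a$.

\mypar{Expressions}
Let $X$ be a finite set of variables, each of type 0 or 1. A {\em valuation\/}
$\alpha$ maps variables of type $k$ to $W_k(\Gamma)$. The initial valuation
$\alpha_0$ maps them to $\varepsilon$ or $\hole$, according to type. Expressions of
types 0 and 1 are given by
\begin{eqnarray*}
E_0 &:=& \varepsilon \sep a \sep x_0 \sep \lt a\,E_0\,b\rt \sep E_0E_0 \sep E_1[E_0]\\
E_1 &:=& \hole \sep x_1 \sep \lt a\,E_1\,b\rt \sep E_0E_1 \sep E_1E_0 \sep E_1[E_1],
\end{eqnarray*}
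where $a,b\in\Gamma$ and $x_k$ has type $k$. The value of $e[e']$ is the value of $e$
with its hole replaced by the value of $e'$. No operation duplicates or drops a
letter of its arguments, other than the hole. An {\em assignment\/} $\rho$ gives each
$x\in X$ an expression $\rho(x)$ of the same type, and $\alpha\cdot\rho$ is the
valuation obtained by evaluating all of these in $\alpha$. An assignment executed at
a return may also mention a second set $X_p=\{x_p\mid x\in X\}$ of variables, which
hold values popped from the stack. For a valuation $\beta$, we put
$\beta_p(x_p)=\beta(x)$.

It is convenient to write expressions as nested words. A {\em template\/} is a nested
word over $\Gamma$ with at most one hole, in which type-0 variables may also occur as
internal symbols, and type-1 variables as arcs $\lt x\cdots x\rt$. Reading each
$\lt x\,e\,x\rt$ as $x[e]$ makes it an expression, whose type is the number of holes.
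A template is evaluated symbol by symbol: a type-0 variable $x$ becomes $\alpha(x)$,
and if $\alpha(x)=u\,\hole\,v$, then $\lt x$ becomes $u$ and $x\rt$ becomes $v$.

\mypar{Single Use Restriction}
A {\em conflict relation\/} is a reflexive and symmetric relation $\eta$ on $X$. The
popped variables $x_p,y_p$ conflict when $x,y$ do, and a popped variable never
conflicts with a variable of $X$. An expression is {\em consistent\/} if no two
distinct variable occurrences in it conflict; in particular, no variable is
repeated. An assignment $\rho$ is {\em single-use\/} if
\begin{itemize}
\item[(C1)] each $\rho(x)$ is consistent, and
\item[(C2)] whenever $\rho(x')$ contains $x$, $\rho(y')$ contains $y$, and $x,y$
conflict, $x',y'$ conflict as well.
\end{itemize}
It is {\em copyless\/} if no variable occurs twice in all its right-hand sides
together.

\subsection{Transducer Definition}

An STT $S$ from $\Sigma$ to $\Gamma$ has finite sets of states and stack symbols, an
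initial state, typed variables $X$ with a conflict relation, and a partial function
$F$ from states to consistent type-0 expressions. It starts with the empty stack and
the valuation $\alpha_0$. In state $q$ with valuation $\alpha$, it acts as follows.
\begin{enumerate}
\item {\bf Internal symbol $a$:} the pair $(q,a)$ determines the next state and a
single-use assignment $\rho$. The valuation becomes $\alpha\cdot\rho$.
\item {\bf Call $\lt a$:} the pair $(q,a)$ determines the next state, a stack symbol
$p$, and a single-use assignment $\rho$. The pair $(p,\alpha\cdot\rho)$ is pushed, and
the valuation becomes $\alpha_0$.
\item {\bf Return $a\rt$:} a pair $(p,\beta)$ is popped. The triple $(q,p,a)$ determines
the next state and a single-use assignment $\rho$ that may mention $X_p$. The
valuation becomes $(\alpha\cup\beta_p)\cdot\rho$.
\end{enumerate}
If $w$ leads to state $q$ and valuation $\alpha$, then $\brac{S}(w)$ is the value of
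$F(q)$ in $\alpha$; it is undefined if $F(q)$ is. Transductions of the form $\brac{S}$
are {\em STT-definable}.

\section{Properties of Transducers and Nested Words}

This section contains the two constructions on which the translation from MSO rests.
Neither involves logic.

\subsection{Regular Nested-Word Languages}

A (deterministic) {\em nested word automaton\/} is an STT without variables that has a
set of accepting states in place of $F$. The languages of these automata are called
{\em regular}~\cite{AM09}.

Given finitely many automata, let the {\em summary\/} $h(u)$ of a nested word $u$ list,
for each automaton, the map from states to states that $u$ induces. This map does not
depend on the stack, since $u$ is balanced. Summaries range over a finite set $H$.
The summary $h(uv)$ is determined by $h(u)$ and $h(v)$; the summary $h(\lt a\,u\,b\rt)$
is determined by $a$, $h(u)$, and $b$; and $h(u)$ determines which of the automata
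accept $u$. Hence acceptance is unaffected when the factor at a closed interval is
replaced by a nested word with the same summary.

\subsection{Annotated Inputs}

Fix typed variables $X$, a type-0 variable $\xout$, and a finite set $\Delta$ of
copyless assignments. An {\em annotation\/} $\tilde u$ of a nested word $u$ attaches a
member of $\Delta$ to each internal position and each return, where only those at
returns may mention $X_p$. It is a nested word over a larger alphabet. Executing the
assignments gives a valuation:
\begin{gather*}
\val(\varepsilon)=\alpha_0,\qquad
\val(\tilde u\,(a,\rho))=\val(\tilde u)\cdot\rho,\\
\val(\tilde u\,\lt a\,\tilde v\,(b,\rho)\rt)=(\val(\tilde v)\cup\val(\tilde u)_p)\cdot\rho.
\end{gather*}
Let $\eom$ be a new internal symbol, which marks the end of the input.

\begin{theorem}[Removing Annotations]\label{thm:annot}
Let $L$ be a regular language of annotated words such that, for each
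$w\in W_0(\Sigma)$, at most one annotation $\tilde w$ of $w\eom$ belongs to $L$. The
transduction that maps $w$ to $\val(\tilde w)(\xout)$, and is undefined if there is no
such $\tilde w$, is STT-definable.
\end{theorem}
\Proof
Take summaries $h$, with values in $H$, for an automaton accepting $L$. The states of
the STT are the subsets of $H$. It has one copy $X^t=\{x^t\mid x\in X\}$ of the
variables for each $t\in H$, and $x^t$ conflicts with $y^s$ iff $t\neq s$ or $x=y$. We
maintain the following invariant, where $u$ is the current factor:
\begin{quote}
The state $T$ is the set of summaries of annotations of $u$. For each $t\in T$, the
copy $X^t$ holds $\val(\tilde u)$ for some annotation $\tilde u$ of $u$ with summary $t$.
\end{quote}
The initial state is $\{h(\varepsilon)\}$. At a call $\lt a$, the STT pushes $(T,a)$ with
the variables unchanged, and moves to the initial state.

Consider a return $b\rt$ that pops $(T_p,a)$. The summary of
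$\tilde u\,\lt a\,\tilde v\,(b,\rho)\rt$ is determined by $a$, $b$, and the triple
$(h(\tilde u),h(\tilde v),\rho)$. The next state $T'$ is the set of summaries given by
the triples $(s,t,\rho)\in T_p\times T\times\Delta$. For each $t'\in T'$, fix one triple
that gives $t'$, and update $X^{t'}$ by $\rho$, reading each $x$ as $x^t$ and each $x_p$
as $x^s_p$. Reset the copies with $t'\notin T'$ to their initial values. An internal
symbol is treated in the same way, with pairs $(t,\rho)$ in which $\rho$ does not
mention $X_p$. The invariant is preserved by the definition of $\val$.

These updates are single-use. The right-hand sides for one copy $X^{t'}$ draw on a
single current copy and a single popped copy, and repeat no variable. Thus no two
variable occurrences in them conflict. This gives (C1). It also gives (C2), because
two variables that do not conflict are distinct members of one copy. The identity
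assignment used at calls satisfies both conditions.

Finally, in state $T$, look for $t\in T$ and $\rho$ such that words with summary $t$,
followed by $(\eom,\rho)$, belong to $L$. At the end of the input $w$, such a pair exists
iff $w\eom$ has an annotation in $L$. If there is a pair, fix one and let $F(T)$ be
$\rho(\xout)$ read in $X^t$; otherwise leave $F(T)$ undefined. The annotation whose
valuation is in $X^t$, followed by $(\eom,\rho)$, lies in $L$. It is therefore
$\tilde w$, and the output is correct.
\qed

\subsection{Pieces of a Nested Word}

Fix a nested word $z$. We single out the sets of its positions that a variable can
hold. A {\em block\/} is a nonempty closed interval. A {\em band\/} is a set
$[i,i']\cup[j',j]$, where $(i,j)$ and $(i',j')$ are arcs, possibly equal, with
$i\le i'$, $i'+1<j'$, and $j'\le j$. These are its {\em outer\/} and {\em inner\/} arcs,
and the two intervals are its {\em halves}. Blocks and bands are the {\em pieces\/} of
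type 0 and type 1, respectively.

We write a piece as $U\setminus V$, where $U$ is the least interval containing it. The
{\em gap\/} $V$ is empty for a block, and is the interior of the inner arc for a band.
Both $U$ and $V$ are closed. The {\em content\/} of the piece is the factor of $z$ at
$U$, with the gap of a band replaced by $\hole$. It is a nested word of the same type
as the piece. The {\em components\/} of a closed set $A$ are the pieces that are maximal,
under inclusion, among those contained in $A$.

\begin{proposition}[Components]\label{prop:comp}
The components of a closed set $A$ partition $A$. If $A$ is a union of at most $m$
intervals, then it has at most $3m^2$ components of each type.
\end{proposition}
\Proof
We first show that the union of two intersecting pieces $B=U\setminus V$ and
$B'=U'\setminus V'$ is a piece. We may assume that neither contains the other. We claim
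that $V\subseteq U'$. This is trivial if $B$ is a block. If $B$ is a band, the interval
$U'$ meets one of its halves without being contained in it, and so contains an endpoint
of that half. This endpoint belongs to the outer or the inner arc of $B$. Being a closed
interval, $U'$ contains both ends of that arc, and hence contains $V$. Symmetrically,
$V'\subseteq U$. It follows that
\[ B\cup B'=(U\cup U')\setminus(V\cap V'). \]
If $V\cap V'$ is empty, this is a block. Otherwise both pieces are bands. As arcs do not
cross, $U\cup U'$ is then one of $U,U'$ and $V\cap V'$ is one of $V,V'$, so the union is a
band.

Thus distinct components are disjoint. They cover $A$, since an internal position is a
piece, and so is the set of the two ends of an arc.

Call the maximal intervals of $A$ its {\em segments\/}; there are at most $m$. The outer
arc $(i,j)$ of a type-1 component joins two different segments, for otherwise $[i,j]$
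would be a larger piece inside $A$. Suppose that the outer arcs $(i,j)$ and $(i',j')$ of
two such components join the same two segments, with $i\le i'$. As arcs do not cross,
$j'\le j$. Then $[i,i']\cup[j',j]$ is a band inside $A$ that meets both components, so they
are equal. Hence there are at most $m^2$ components of type 1.

Two components of type 0 are never adjacent, since their union would be a block. So each
of them either ends a segment or is immediately followed by a half of a type-1 component.
Their number is therefore at most $m+2m^2\le 3m^2$.
\qed

\begin{proposition}[Merging Components]\label{prop:merge}
Let $A$ be the disjoint union of closed sets $A'$, $A''$, and $N$. Call the components of
$A'$ and of $A''$ {\em old}, and let their contents be held in $\ell$ distinct variables.
Then the content of each component of $A$ is the value of a template of length at most
$2\ell+|N|+1$, and no variable is used twice in all these templates together.
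\end{proposition}
\Proof
Each old component is a piece inside $A$, and so lies in exactly one component of $A$.
Thus a component $B$ of $A$ is a disjoint union of old components and positions of $N$.
In the content of $B$, replace each old block by its variable, and replace the two halves
of each old band by $\lt x$ and $x\rt$, where $x$ is its variable. The replaced intervals
lie inside $B$, so they are factors of the content that avoid the hole. The result is a
template: for a block we have replaced a balanced factor by an internal symbol, and for a
band we have kept the outer arc, renamed it, and deleted the rest, which is closed.
Evaluating the template undoes the replacements. Its symbols are at most two for each old
component, one for each position of $B\cap N$, and possibly the hole.
\qed

For example, let $z=\lt a\;b\;\lt c\,d\,c\rt\;e\;\lt f\,g\,f\rt\;a\rt$, let $A'$ consist of
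all positions except $d$ and $g$, and let $A''$ be empty. The components of $A'$ have the
contents $x=\lt a\,\hole\,a\rt$, $y=b$, $x'=\lt c\,\hole\,c\rt$, $y'=e$, and
$x''=\lt f\,\hole\,f\rt$. Adding the position $g$ merges them into one band, whose template
is read as $x[\,y\;x'[\hole]\;y'\;x''[g]\,]$.

\section{Expressiveness}

We now define MSO transductions and prove the two inclusions.

\subsection{MSO for Nested Word Transductions}

A nested word $w$ of length $n$ is represented by a graph $G_w$ with $n+1$ nodes, which we
identify with the positions $1,\ldots,n+1$ of $w\eom$. For $j\le n$, a linear edge labeled
with the $j$-th letter leads from $j$ to $j+1$, and for each arc $(i,j)$ a nesting edge
leads from $i$ to $j$. MSO formulas quantify over nodes and sets of nodes. Thus they speak
about the labels, the successor relation, and the arcs of $w\eom$, and they can define the
order of positions. We use the following result of Alur and Madhusudan~\cite{AM09}.

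\begin{theorem}[Regularity and MSO]\label{thm:am}
A language of nested words is accepted by a deterministic nested word automaton iff it is
defined by an MSO sentence over the labels, the successor relation, and the arcs.
\end{theorem}

As usual, this applies to a formula $\phi(i,j)$ with free position variables, by writing a
first mark on position $i$ and a second mark on position $j$.

An {\em MSO transducer\/} $\Phi$ has a finite copy set $C$, and formulas $\phi^c(i)$,
$\phi^{c,d}_a(i,j)$, and $\phi^{c,d}(i,j)$, for $c,d\in C$ and $a\in\Gamma$. On input $w$,
it defines a graph whose nodes are the pairs $(i,c)$ such that $\phi^c(i)$ holds in $G_w$.
There is an $a$-labeled edge from node $(i,c)$ to node $(j,d)$ if $\phi^{c,d}_a(i,j)$
holds, and a nesting edge if $\phi^{c,d}(i,j)$ holds. If this graph is isomorphic to $G_z$
for some $z\in W_0(\Gamma)$, then $\brac{\Phi}(w)=z$. Otherwise $\brac{\Phi}(w)$ is
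undefined. Transductions of the form $\brac{\Phi}$ are {\em MSO-definable}.

\begin{theorem}[STT-to-MSO]\label{thm:stt-mso}
If a transduction is STT-definable, then it is MSO-definable.
\end{theorem}
\Proof
Let $C$ be the set of occurrences of output symbols in the expressions of an STT $S$. A
subexpression $\lt a\,e\,b\rt$ contributes one occurrence for each of its two brackets.
On an input $w$ of length $n$, regard the evaluation of $F$ as step $n+1$. Give the
{\em name\/} $(j,c)$ to the letter that occurrence $c$ creates at step $j$.

We claim that in every configuration
(a)~no name occurs twice in one value;
(b)~two variables of one valuation whose values share a name conflict; and
(c)~distinct valuations, current or on the stack, share no name.
A step creates each of its new names only once. Suppose that an old name occurs twice in
the valuation that the step produces. By (a), it comes from two distinct variable
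occurrences in the right-hand sides. By (b), (c), and reflexivity, these conflict. By (C1)
they lie in different right-hand sides, and by (C2) the two updated variables conflict.
This preserves (a) and (b). Property (c) is preserved because the valuations that a step
reads are replaced by the one it produces, together with $\alpha_0$ at a call. The claim
follows by induction. Since output expressions are consistent, the same argument shows
that the letters of the output have distinct names.

Write $(i,c)\preceq(j,d)$ if the output is defined, both names occur in it, and the first
occurs no later than the second. For fixed $c$ and $d$, a nested word automaton can decide
this on $w\eom$ with $i$ and $j$ marked. It simulates $S$, but erases from all values every
symbol other than the hole and the letters named $(i,c)$ or $(j,d)$. The marks tell it when
these letters are created, and it records which of the two names each one bears. Erasing
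commutes with the operations on values, and by (a) each shortened value has length at most
3. So the shortened valuations fit into the state and the stack symbols. By
Theorem~\ref{thm:am}, the relation $\preceq$ is MSO-definable. So is the domain of
$\brac{S}$, which is accepted by $S$ with its variables removed.

The MSO transducer has copy set $C\cup\{\$\}$. Outside the domain it creates no nodes, so
its output is undefined. On the domain, its nodes are the names with $(i,c)\preceq(i,c)$,
ordered by $\preceq$, followed by one last node $(n+1,\$)$. Each node $(i,c)$ with $c\in C$
has a linear edge to the next node, labeled with the letter of $c$. A nesting edge joins
$(i,c)$ to $(i,d)$ when $c$ and $d$ are the opening and closing brackets of one
subexpression. Every arc of the output is created by such a subexpression, and the
operations on values preserve arcs. Hence this graph is $G_{\brac{S}(w)}$.
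\qed

\subsection{Origins of Output Positions}

Fix an MSO transducer $\Phi$ with copy set $C$. A set of output nodes is coded by $|C|$ sets
of input positions, so every MSO statement about the output graph translates into an MSO
formula about the input. In particular, the domain of $\brac{\Phi}$ is MSO-definable. It
suffices to say that the linear edges form one path through all the nodes, with one label
on each step, and that the nesting edges go forward, avoid the last node, have distinct
endpoints, and do not cross.

Let $z=\brac{\Phi}(w)$. Each position of $z$ is a node $(j,c)$, and we use this pair as its
{\em name}, with one exception: the return that matches a call $(j,c)$ is renamed
$(j,\bar c)$, where $\bar c$ is a new copy. Let $D=C\cup\{\bar c\mid c\in C\}$. The
{\em origin\/} of the position named $(j,d)$ is the position $j$ of $w\eom$. Each $j$ is the
origin of at most $|D|$ positions, and the two ends of an arc have the same origin. The
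labels, the arcs, and the successor relation of $z$ are still MSO-definable in terms of the
new names. Coding a set of positions of $z$ by $|D|$ sets of input positions, we obtain:
\begin{itemize}
\item[$(*)$] Every MSO statement about $w\eom$, $z$, and the origin map translates into an
MSO formula about $w\eom$.
\end{itemize}
For a set $I$ of positions of $w\eom$, let $A(I)$ be the set of positions of $z$ with origin
in $I$. This set is always closed.

\begin{proposition}[Few Intervals]\label{prop:few}
There is a number $m$, depending only on $\Phi$, such that for every $w$ in the domain and
every closed interval $I$ of $w\eom$, the set $A(I)$ is a union of at most $m$ intervals.
\end{proposition}
\Proof
For $c,d\in D$, let the formula $\sigma_{c,d}(i,j)$ say that $(j,d)$ is the successor of
$(i,c)$ in $z$. By Theorem~\ref{thm:am}, these formulas define regular languages of marked
words. Take summaries $h$ for them, with values in $H$. For $i\in I$, let $u_i$ be the factor
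at $I$ with the first mark on $i$.

An {\em exit\/} is a position $(i,c)$ in $A(I)$ that has a successor $(j,d)$ outside $A(I)$.
Associate with it the triple $(c,d,h(u_i))$. Suppose that an exit $(i',c)$ has the same
triple. Since $j\notin I$, replacing $u_i$ by $u_{i'}$ turns the input marked at $i$ and $j$
into the input marked at $i'$ and $j$. The summaries agree, so $\sigma_{c,d}(i',j)$ holds.
But $(j,d)$ has only one predecessor, and hence $i'=i$. Thus there are at most $|D|^2|H|$
exits. Each maximal interval of $A(I)$ ends at an exit or at the end of $z$, so
$m=|D|^2|H|+1$ suffices.
\qed

\subsection{MSO Equivalence}

\begin{theorem}[MSO-to-STT]\label{thm:mso-stt}
If a transduction is MSO-definable, then it is STT-definable.
\end{theorem}
\Proof
Keep $\Phi$, $D$, and $m$ as above, and let $K=3m^2$. Let $X$ consist of $K$ numbered
variables of each type, and let $\xout$ be the first one of type 0. For every $w$ in the
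domain, we define an annotation of $w\eom$ that computes $z=\brac{\Phi}(w)$. We then check
that these annotations form a regular language.

\mypar{The valuations}
Let $n=|w|$. For $0\le j\le n+1$, let $I_j$ be the interval occupied by the current factor
after $j$ symbols of $w\eom$, and let $A_j=A(I_j)$. By Propositions~\ref{prop:comp}
and~\ref{prop:few}, $A_j$ has at most $K$ components of each type. Order those of each type
by their first positions, and allot the $r$-th one to the $r$-th variable of that type. Let
$\gamma_j$ be the valuation in which each variable holds the content of its component, or
its initial value if it has none.

If $j=0$ or $j$ is a call, then $A_j$ is empty and $\gamma_j=\alpha_0$. The set $A_{n+1}$
contains all positions of $z$, and so it is a single block unless $z$ is empty. In both
cases $\gamma_{n+1}(\xout)=z$.

\mypar{The assignments}
If $j$ is internal, or is a return with matching call $i$, then we have, respectively, the
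disjoint union
\[ A_j=A_{j-1}\cup N_j \qquad\mbox{or}\qquad A_j=A_{j-1}\cup A_{i-1}\cup N_j, \]
where $N_j$ is $A(\{j\})$ or $A(\{i,j\})$. Refer to the components of $A_{j-1}$ by their
variables in $X$, and to those of $A_{i-1}$ by the corresponding variables in $X_p$. Let
$\rho_j(x)$ be the template built in the proof of Proposition~\ref{prop:merge} for the
component of $A_j$ allotted to $x$, or the initial value of $x$ if there is none. Then
$\rho_j$ is copyless, and we have, respectively,
\[ \gamma_j=\gamma_{j-1}\cdot\rho_j \qquad\mbox{or}\qquad
   \gamma_j=(\gamma_{j-1}\cup(\gamma_{i-1})_p)\cdot\rho_j. \]
These are the equations that define $\val$. So the annotation $\tilde w$ that attaches
$\rho_j$ to each such $j$ satisfies $\val(\tilde w)(\xout)=z$. There are at most $4K$ old
components and $|N_j|\le 2|D|$, so each template has length at most $8K+2|D|+1$. Hence all
the $\rho_j$, for all inputs, belong to one finite set $\Delta$.

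\mypar{Regularity}
Fix a variable $x$. That a set is the component of $A_j$ allotted to $x$ is an MSO statement
of the kind allowed in $(*)$. Indeed, MSO can define $I_j$ and $A_j$ from $j$, can say that a
set is a maximal piece inside $A_j$, and can say, for a fixed $r$, that exactly $r-1$
components of the same type start before it.

Now fix also a template $e=e_1\cdots e_k$ of the same type as $x$. If $x$ has no component in
$A_j$, then $\rho_j(x)=e$ iff $e$ is the initial value of $x$. If it has the component
$U\setminus V$, then $\rho_j(x)=e$ iff $U$ can be cut into consecutive intervals
$J_1,\ldots,J_k$ such that each $J_s$ is
\begin{itemize}
\item a single position of $N_j$ labeled $e_s$, if $e_s$ is an output symbol;
\item the gap $V$, if $e_s$ is the hole;
\item the old block allotted to $y$, if $e_s$ is a type-0 variable $y$; and
\item the left or right half of the old band allotted to $y$, if $e_s$ is $\lt y$ or $y\rt$.
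\end{itemize}
This is again an MSO statement. By $(*)$, for each $\rho\in\Delta$ there is thus an MSO
formula about the input that holds at $j$ iff $\rho_j=\rho$. Together with the sentence for
the domain, these finitely many formulas define the language
\[ L=\{\tilde w\mid \brac{\Phi}(w)\mbox{ is defined}\}. \]
By Theorem~\ref{thm:am}, $L$ is regular. It contains at most one annotation of each $w\eom$,
so Theorem~\ref{thm:annot} gives an STT that computes $\brac{\Phi}$.
\qed

Theorems~\ref{thm:stt-mso} and~\ref{thm:mso-stt} together give the theorem of Alur and
D'Antoni.

\begin{theorem}[MSO Equivalence]
The STT-definable and the MSO-definable partial functions from $W_0(\Sigma)$ to
$W_0(\Gamma)$ coincide.
\end{theorem}

\section{Discussion}

We have translated directly between STTs and MSO, with no ranked encoding, no macro tree
transducers, and no composition of transducers. We close by relating the steps to earlier
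work.

\mypar{The original proof}
The model and the theorem are due to Alur and D'Antoni~\cite{AD11,AD17}. So is the device of
keeping one copy of the variables for each hypothesis and putting different copies in
conflict, which they use for the bottom-up normal form and for look-ahead. In
Theorem~\ref{thm:annot} we use it once, on top of the usual subset construction with
summaries~\cite{AM09}. Their translation into MSO first passes to a copyless transducer with
look-ahead, and then encodes the flow of values as a graph. Ours applies to arbitrary
conflict relations. Its finite abstraction of values is in the spirit of their type-checking
algorithm.

\mypar{Origins}
For string inputs, Alur, Durand-Gasselin, and Trivedi~\cite{ADT13} translate MSO directly
into streaming transducers. Boja\'nczyk~\cite{Boj14} builds a string transducer whose
registers hold the maximal intervals of the output that originate in the prefix read so far,
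and whose updates are chosen by regular look-around. Our plan is the same, and
Proposition~\ref{prop:few} is the familiar bounded-crossing argument. With nested outputs,
however, such intervals need not be balanced, and so cannot be the values of variables.
Renaming the returns and passing to components solves this problem.

\mypar{Other tree models}
Boja\'nczyk and Doumane~\cite{BD20} translate first-order transductions of ranked trees into
bottom-up register transducers, which is the closest construction for trees that we know.
Their registers hold terms with several ports, and their updates are chosen by formulas that
see the whole input. Dartois, Filiot, Reynier, and Talbot~\cite{DFRT16} characterize the MSO
transductions from nested words to strings by single-use two-way visibly pushdown
transducers. Neither model is subject to the two constraints that make the STT theorem
delicate, namely one hole per variable and one deterministic pass.

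\mypar{Factors of forests}
In their work on tree decompositions, Boja\'nczyk and Pilipczuk~\cite{BP22} observe that two
intersecting forest or context factors of an unordered forest have a factor as their union,
so that maximal factors partition any set of nodes. The first half of
Proposition~\ref{prop:comp} is the ordered analog. Using this decomposition for the variables
of an STT is what removes the need for several holes. It is monotone, which makes the updates
copyless, and it is canonical, which makes them MSO-definable.

\mypar{Closure properties}
Some of the steps of the original proof now become consequences. The STT of
Theorem~\ref{thm:annot} returns to its initial state at every call, so every STT has an
equivalent bottom-up one. MSO transductions are closed under composition~\cite{Cou94}, and
hence so are STTs. Labeling the input by a look-ahead automaton is an MSO transduction, so
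regular look-ahead adds no power. The direct constructions of~\cite{AD11} remain of interest
when size matters, since the detour through logic gives no comparable bounds.

\end{document}
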